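\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sh}{\|O\|_{\rm sh}^2}
\newcommand{\Sp}{\mathsf{S}}
\newtheorem{statement}{Statement}
\newtheorem*{lemma}{Lemma}

\title{Optimal Classical Shadow Tomography through\\ Integrable Spin-Chain Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical shadows based on many-body localization estimate a contiguous Pauli string of size $k$ at a sampling cost of about $2.25^k$. Circuit schemes have since reached $1.8^k$, and GHZ measurements reach $1.5^k$ for a string that exactly fills the measured block. We show that one quench under a fixed nearest-neighbor XX Hamiltonian, between two layers of single-qubit gates, gives a tomographically complete scheme whose base tends to $3/2$ with the quench time, for strings of unknown position and length. The same scheme approaches the optimal exponent for strings with any density of identity factors, and we find this exponent in closed form. We also prove a Kraft-type inequality obeyed by every single-copy measurement. It determines, up to a constant factor, which shadow norms are simultaneously achievable on all intervals of a chain. In particular, the optimal cost at unknown position is $\Theta(k\,1.5^k)$. Finally, the best base reachable in time $t$ is $3/2+\Theta(1/t)$ for nearest-neighbor dynamics and $3/2+\Theta(1/\log t)$ for localized dephasing dynamics. All results are analytic.
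\end{abstract}

\section{Introduction}

Quantum simulators now prepare states far too large for full tomography. Many quantities of interest, such as string order parameters and stabilizers, are Pauli operators that extend over many neighboring sites. Classical shadow tomography predicts many such observables from a single data set \cite{Aaronson,HKP}. Its cost grows exponentially with the size of the operator, so the base of the exponential decides which observables are within reach.

In each shot, a unitary $U$ drawn from an ensemble $\mathcal E_U$ acts on the $N$-qubit state $\rho$, and a computational-basis measurement returns $b$. The snapshots $\sigma_{U,b}=U^\dagger|b\rangle\langle b|U$ define the channel
\begin{equation}
\mathcal M(\rho)=\E_{\mathcal E_U}\sum_b\sigma_{U,b}\,\tr(\sigma_{U,b}\rho),
\end{equation}
and $\tr[\mathcal M^{-1}(O)\sigma_{U,b}]$ is an unbiased estimate of $\langle O\rangle$. Its largest second moment over all $\rho$ is the shadow norm $\sh$, which sets the number of shots. A useful scheme needs a tractable $\mathcal M^{-1}$ and a small $\sh$. For a Pauli operator of size $k$, meaning one with $k$ non-identity factors, random single-qubit measurements give $3^k$ \cite{HKP}. Shallow random circuits give about $k2^k$ when the support is contiguous \cite{ILRK}, and holographic constructions treat all lengths with one ensemble \cite{Holo}.

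Two-qubit gates can be replaced by Hamiltonian evolution between two uniformly random single-qubit layers \cite{HCY}. We call this the two-sided architecture. Zhou and Zhang \cite{ZZ} used it with a many-body localized (MBL) Hamiltonian. They estimated $\sh\propto(9/4)^k$ for contiguous strings from a phenomenological model, found bases down to about $2.1$ numerically, and computed $\mathcal M^{-1}$ by tensor-network simulation. Wu \emph{et al.} \cite{Wu} then obtained $2(9/5)^k$ with an all-to-all ``contractive'' unitary on the support, and $O(k(9/5)^k)$ at unknown position by randomly shifting blocks of length $k$. Nie \emph{et al.} \cite{Nie} proved that the optimum over Clifford middle unitaries is asymptotically $\frac43(9/5)^k$, and conjectured that no unitary does better.

Outside this architecture, Ippoliti \cite{Ippoliti} showed that a locally randomized GHZ measurement gives about $2(3/2)^k$. Chen, Gong and Ye \cite{CGY} proved that the base $3/2$ is optimal for the family $\{X,Y,Z\}^{\otimes k}$. They also reduced the cost of any Pauli family to a minimax problem, which Ref.~\cite{Xu} studies through graph parameters. However, the GHZ advantage disappears as soon as the string misses one site of the block, whereas the base $9/5$ survives a fixed number of missing sites \cite{Nie}. This leaves open the optimal cost for strings of unknown position, unknown length or incomplete support, and whether a local Hamiltonian can attain it.

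In this work we answer these questions with an integrable spin chain and a biased readout layer.
\begin{enumerate}
\item For a Pauli operator of size $k$ inside an interval of length $\ell$, the optimal exponential cost is $\gamma(k/\ell)^\ell$, with $\gamma$ given in Eq.~\eqref{eq:gamma}. One ensemble approaches it for all positions, lengths and densities at once (Statements \ref{st:universal} and \ref{st:density}).
\item The shadow norms that can be achieved together on all intervals are characterized by an analogue of Kraft's inequality, with optimal constants. At unknown position, the best shadow norm lies between $\frac13k(3/2)^k$ and $\frac{32}{27}k(3/2)^k$ (Statements \ref{st:achieve} and \ref{st:kraft}).
\item The quench time is optimal up to a constant factor, and localized dephasing is exponentially slower (Statement \ref{st:cone}).
\item No unitary on the support, Clifford or not, reaches the base $3/2$ in the two-sided architecture (Statement \ref{st:twosided}).
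\end{enumerate}

Several ingredients are known. The Hamiltonian is the mirror-inverting chain of Refs.~\cite{Christandl,Albanese}. Clark \emph{et al.} \cite{Clark} showed that it generates complete graph states, and a $Z$ measurement deletes a vertex from a graph state \cite{Hein}. GHZ measurements on random subsets were recently used for shadows by Faro\ss{} \emph{et al.} \cite{Faross}, with CNOT circuits and for observables of prescribed $X/Y$ support. On each segment of our chain, the measurement is a locally randomized version of theirs.

\section{Spin-Chain-based Classical Shadow}\label{sec:scheme}

As in Ref.~\cite{ZZ}, each shot applies
\begin{equation}\label{eq:U}
U=(\otimes_ju_j)\;e^{-iHt}\;(\otimes_jv_j),
\end{equation}
where the $v_j$ are independent, uniformly random single-qubit Clifford gates. We cut the open chain into uncoupled segments of at most $n$ sites. On a segment with sites $1,\dots,m$, the Hamiltonian is
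\begin{equation}\label{eq:H}
H=\frac{\pi}{4t}\sum_{j=1}^{m-1}\sqrt{j(m-j)}\;(X_jX_{j+1}+Y_jY_{j+1}).
\end{equation}
All couplings are at most $J$ provided $n\le 8Jt/\pi$.

The last layer is not uniformly random. Write $\bar j=m+1-j$ for the mirror image of site $j$. In each segment $\Sigma$ we draw a subset $G_\Sigma$, independently of the $v_j$. We take $u_{\bar j}$ to be the Hadamard gate for $j\in G_\Sigma$ and the identity otherwise. Thus site $\bar j$ is read out along $X$ or along $Z$.

The evolution $V=e^{-iHt}$ is solved in Appendix~\ref{app:chain}. Within a segment,
\begin{equation}\label{eq:heis}
V^\dagger Z_{\bar j}V=Z_j,\qquad V^\dagger X_{\bar j}V=\pm K_j\prod_{i\ne j}Z_i,
\end{equation}
where $K=X$ for odd $m$ and $K=Y$ for even $m$. The readout is therefore a GHZ-type measurement on $G_\Sigma$ and a single-qubit measurement on every other site. In this way the last layer selects which qubits are measured jointly, while $H$ stays fixed.

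Every Pauli operator $O$ is an eigenoperator of $\mathcal M$, and its eigenvalue satisfies $\sh=\lambda_O^{-1}$. If $O$ has support $A$, Appendix~\ref{app:average} gives
\begin{equation}\label{eq:lambda}
\lambda_O=3^{-|A|}\;\E\prod_\Sigma\nu(A,G_\Sigma),\qquad
\nu(A,G)=\mathbf 1\big[|A\cap G|\text{ even}\big]+2^{|G|-1}\,\mathbf 1\big[\emptyset\ne G\subseteq A\big].
\end{equation}
The average is over the subsets, and also over the segmentation if that is random. Since $U$ is a Clifford unitary and $\lambda_O$ is explicit, the reconstruction needs no tensor-network simulation.

\section{Shadow Norm Analysis}\label{sec:analysis}

We start with an example. Take one segment of $\ell$ sites, and put each site in $G$ independently with probability $p$. For an operator of size $k$ in this segment,
\begin{equation}\label{eq:coin}
\E\,\nu=\frac{1+(1-2p)^k}{2}+\frac{(1+p)^k(1-p)^{\ell-k}-(1-p)^\ell}{2}
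\;\ge\;\frac12(1+p)^k(1-p)^{\ell-k}.
\end{equation}
The scheme is tomographically complete for every $p<1$. Different values of $p$ give different scalings:
\begin{itemize}
\item[(a)] At $p=0$ we have $\sh=3^k$, as for single-qubit measurements.
\item[(b)] At $p=1/2$ we have $\sh\le2\cdot2^\ell$, the scaling of a random Clifford unitary on the segment.
\item[(c)] At $p=2/3$ we have $\sh\le2\cdot3^{\ell-k}(9/5)^k$. This value is equivalent to a uniformly random last layer, and it reproduces the contractive unitary \cite{Wu} with nearest-neighbor couplings.
\item[(d)] At $p=1-1/\ell$ we have $\sh\le4\,\ell^{\ell-k}(3/2)^k$, because $(1-\frac1{2\ell})^k\ge\frac12$. The base $3/2$ now survives any fixed number of missing sites.
\end{itemize}

For a density $\delta=k/\ell$, the last expression in Eq.~\eqref{eq:coin} is largest at $p=\max(0,2\delta-1)$. This gives $\sh\le2\gamma(\delta)^\ell$, where
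\begin{equation}\label{eq:gamma}
\gamma(\delta)=\begin{cases}3^\delta,&0\le\delta\le1/2,\\[2pt] 3^\delta\,2^{h(\delta)-1},&1/2\le\delta\le1,\end{cases}
\end{equation}
and $h$ is the binary entropy in bits. In particular $\gamma(1)=3/2$. The function $\log\gamma$ is concave, and strictly so for $\delta>1/2$. The exponents in (a), (b) and (c) are its tangent lines at $\delta=1/2$, $3/4$ and $5/6$. At every other density above $1/2$, the cost $\gamma(\delta)^\ell$ is exponentially smaller than all three.

The example assumes that the interval and the density are known. To remove both assumptions, we define an ensemble $\mathcal E_n$. Fix one segmentation into segments of $n$ sites, with the last possibly shorter. In each shot, do the following independently for each segment:
\begin{enumerate}
\item With probability $1/2$, let $G$ be the whole segment.
\item Otherwise, draw a nonempty subinterval $W$ of the segment uniformly, draw $p$ uniformly from $[0,1]$, and put each site of $W$ in $G$ independently with probability $p$.
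\end{enumerate}
The factor of each segment in Eq.~\eqref{eq:lambda} is then a sum of $O(n^2)$ integrals of the polynomial \eqref{eq:coin}.

\begin{statement}\label{st:universal}
Let $C_n=2(n+1)^3$. Under $\mathcal E_n$, every Pauli operator of size $k$ whose support lies in an interval of $\ell$ sites satisfies
\begin{equation}\label{eq:universal}
\sh\le C_n^{\lceil\ell/n\rceil+1}\;\gamma(k/\ell)^\ell .
\end{equation}
Every Pauli operator supported on exactly $k$ consecutive sites satisfies
\begin{equation}\label{eq:contig}
\sh\le C_n^2\left(\tfrac32\cdot4^{1/n}\right)^k .
\end{equation}
\end{statement}

The proof is in Appendix~\ref{app:universal}. Neither bound depends on $N$ or on the position of $O$. For $\ell\le n$ the overhead in Eq.~\eqref{eq:universal} is polynomial in $n$. For longer operators, the overhead per site $C_n^{1/n}$ tends to one as the quench time grows.

For contiguous strings, the prefactor can be made optimal as well if the cuts are redrawn between shots. Different intervals then compete for the same shots, and we may prescribe a separate target for each.

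\begin{statement}\label{st:achieve}
Let $G_\Sigma=\Sigma$, and let the segmentation be random.
\begin{itemize}
\item[(i)] Assign a target $s_I\in(0,\infty]$ to each interval $I$ of the chain. Suppose that
\begin{equation}\label{eq:kraftach}
\sum_{I\ni i}\frac{(3/2)^{|I|}}{s_I}\le\frac12\qquad\text{for every site }i.
\end{equation}
Then one distribution of segmentations gives $\sh\le s_I$ for every $I$ and every Pauli operator with support $I$.
\item[(ii)] For each $k\ge5$, one distribution gives $\sh\le\frac{32}{27}k(3/2)^k$ for all contiguous strings of size $k$.
\end{itemize}
\end{statement}

Both distributions are constructed in Appendix~\ref{app:achieve}. For comparison, applying the random shift of Ref.~\cite{Wu} to the GHZ blocks of Ref.~\cite{Ippoliti} gives asymptotically $2k(3/2)^k$.

\section{Optimality Analysis}\label{sec:optimal}

We now bound the performance of all competing schemes. A \emph{single-copy scheme} is any POVM on one copy of $\rho$, with single-shot estimators that are unbiased for every state. It may use ancillas and nonlocal operations. We again write $\sh$ for the largest second moment of the estimator, with $\sh=\infty$ if $O$ cannot be estimated. The proofs are in Appendix~\ref{app:lower}.

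\begin{statement}\label{st:density}
Fix any single-copy scheme, any set of $\ell$ sites, and $1\le k\le\ell$. Some Pauli operator of size $k$ on these sites has $\sh\ge\gamma(k/\ell)^\ell/(\ell+1)$.
\end{statement}

Thus $\gamma$ is the optimal base at every density. The endpoint $\gamma(1)=3/2$ is the result of Ref.~\cite{CGY}.

The polynomial prefactor is more delicate. One snapshot can carry information about many overlapping intervals, so it is not evident that an unknown position must cost a factor of $k$. The next statement shows that the total over all intervals through a site is bounded.

\begin{statement}\label{st:kraft}
Fix any single-copy scheme, and let $s_I$ be the largest $\sh$ among Pauli operators whose support is the interval $I$. For every site $i$ and every $k$,
\begin{equation}\label{eq:kraft}
\sum_{I\ni i}\frac{(3/2)^{|I|}}{s_I}\le12,\qquad\quad
\sum_{I\ni i,\;|I|=k}\frac{(3/2)^{k}}{s_I}\le3 .
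\end{equation}
Neither the constant $12$ here nor the constant $1/2$ in Eq.~\eqref{eq:kraftach} can be improved uniformly in $N$.
\end{statement}

Equations \eqref{eq:kraftach} and \eqref{eq:kraft} play the role that Kraft's inequality plays for code lengths. They have four consequences.
\begin{itemize}
\item[(a)] Whatever values $s_I$ a single-copy scheme achieves, the spin chain achieves $24s_I$ on all intervals simultaneously.
\item[(b)] For a known size $k\ge5$, an unknown position and $N\ge2k$, the best worst-case shadow norm lies between $\frac13k(3/2)^k$ and $\frac{32}{27}k(3/2)^k$.
\item[(c)] If the size is also unknown, $O\big(k^2\log^2(k+1)\,(3/2)^k\big)$ is achievable for all $k$ at once, uniformly in $N$, but $O\big(k^2\log(k+1)\,(3/2)^k\big)$ is not. Indeed, a bulk site lies in $k$ intervals of length $k$, and $\sum_k1/(k\log^a(k+1))$ converges for $a=2$ and diverges for $a=1$.
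\item[(d)] For $k\ge5$, $N\ge2k$ and $\epsilon\le1/3$, consider estimating all contiguous strings of size $k$ to error $\epsilon$ with probability $2/3$. The optimal number of nonadaptive single-copy measurements is
\begin{equation}\label{eq:samples}
M=\Theta\!\left(k\,(3/2)^k\,(k+\log N)/\epsilon^2\right).
\end{equation}
\end{itemize}

We turn to the evolution time. Say that $U$ has \emph{range} $R\ge1$ if, for every unit-norm operator $Q$ on a single site and every integer $d\ge0$, the operator $UQU^\dagger$ is within $e^{1-d/R}$ in norm of an operator supported within distance $d$ of that site. Single-qubit layers do not change the range.

\begin{statement}\label{st:cone}
Suppose that every $U$ in $\mathcal E_U$ has range $R$. Then every interval of $k$ sites is the support of a Pauli operator with
\begin{equation}
\sh\ge\left(\tfrac32\,e^{1/(100R)}\right)^k .
\end{equation}
\end{statement}

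Let $\alpha_*(t)$ be the infimum of the bases $\alpha$ for which evolution for time $t$, between arbitrary single-qubit layers, gives $\sh\le C\alpha^k$ on all contiguous strings. Here $C$ must not depend on $k$, $N$ or the position. Combining Statement~\ref{st:cone} with Eq.~\eqref{eq:contig}, we obtain for large $t$
\begin{equation}\label{eq:alpha}
\alpha_*(t)-\frac32=\begin{cases}\Theta\big(1/(Jt)\big)&\text{for nearest-neighbor terms of norm at most }2J,\\[2pt]
\Theta\big(1/\log(J_0t)\big)&\text{for localized dephasing.}\end{cases}
\end{equation}
The second class consists of all $H=\sum_iB_iZ_i+\sum_{i<j}J_{ij}Z_iZ_j$ with $|J_{ij}|\le J_0e^{-|i-j|/\xi}$, at fixed $\xi$. It is the phenomenological model of Ref.~\cite{ZZ} in the strongly localized limit, with the couplings left free.

Finally, the bias of the last layer cannot be traded for a better middle unitary.

\begin{statement}\label{st:twosided}
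In the two-sided architecture on $k$ qubits, with any middle unitary, every Pauli operator of size $k$ has $\sh\ge(27-18\sqrt2)^k>1.544^k$.
\end{statement}

This separates our scheme exponentially from the whole setting of Ref.~\cite{Nie}. It does not settle their conjecture that the optimal base in that setting is $9/5$.

\section{Discussion}

We have shown that a single nearest-neighbor quench lowers the base $9/4$ of MBL-based shadows towards the optimal value $3/2$, with an exact inverse channel. The exponent is optimal at every operator density. For contiguous strings the prefactor and the quench time are optimal up to constants. Reference~\cite{ZZ} asked whether integrable dynamics could be useful for shadows. Equation~\eqref{eq:alpha} shows that it approaches the optimal base exponentially faster than localized dephasing can.

The scheme has limitations. It needs engineered couplings and an accurate quench time, whereas the MBL scheme works with generic disorder. Mirror inversion has been realized with superconducting qubits and used to prepare a three-qubit GHZ state \cite{Roy}, but we have not analyzed noise. The gains are also asymptotic. The prefactor in Statement~\ref{st:universal} is large, and for even $k\le14$ the Bell-basis cost $2\cdot3^{k/2}$ of Ref.~\cite{Ippoliti} is below the bound in Statement~\ref{st:achieve}(ii).

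Two questions remain. The first is the exact constant between $1/3$ and $32/27$ at unknown position. The second is whether a time-independent, translation-invariant nearest-neighbor Hamiltonian can approach the base $3/2$.

\appendix

\section{Evolution of the spin chain}\label{app:chain}

We rederive the known action of the chain \cite{Albanese,Clark} in the form needed here. Let $\tau_j=(X_j+iY_j)/2$, and define Jordan--Wigner fermions $c_j=(\prod_{i<j}Z_i)\tau_j$ on a segment. Since $X_jX_{j+1}+Y_jY_{j+1}=2(c_j^\dagger c_{j+1}+\text{h.c.})$,
\begin{equation}
H=\frac\pi t\sum_{i,j}(S_x)_{ij}\,c_i^\dagger c_j,\qquad (S_x)_{j,j+1}=(S_x)_{j+1,j}=\tfrac12\sqrt{j(m-j)} .
\end{equation}
Here $S_x$ is the spin matrix for spin $(m-1)/2$. The rotation $e^{-i\pi S_x}$ is the restriction of $(-iX)^{\otimes(m-1)}$ to the symmetric subspace. It therefore equals $(-i)^{m-1}$ times the reversal $j\mapsto\bar j$, and $V^\dagger c_{\bar j}V=(-i)^{m-1}c_j$.

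From $Z_j=1-2c_j^\dagger c_j$ we get $V^\dagger Z_{\bar j}V=Z_j$. From $\tau_{\bar j}=(\prod_{i<\bar j}Z_i)c_{\bar j}$ we get
\begin{equation}
V^\dagger\tau_{\bar j}V=(-i)^{m-1}\Big(\prod_{i>j}Z_i\Big)c_j=(-i)^{m-1}\tau_j\prod_{i\ne j}Z_i .
\end{equation}
Adding the adjoint gives Eq.~\eqref{eq:heis}. In particular, $V$ is a Clifford unitary.

\section{Average over single-qubit gates}\label{app:average}

For Clifford $U$, the operator $UOU^\dagger$ is a signed Pauli string. If it is diagonal, the shot measures $O$ and $\tr(O\sigma_{U,b})=\pm1$. Otherwise $\tr(O\sigma_{U,b})=0$. Hence $\mathcal M(O)=\lambda_OO$, where $\lambda_O$ is the probability of the first case, and the second moment of the estimator is $\lambda_O^{-1}$ for every state.

Up to sign, the layer $\otimes_jv_j$ maps $O$ to a uniformly random one of the $3^{|A|}$ strings with support $A$. It remains to count the measured strings with this support. By Eq.~\eqref{eq:heis}, the measured group of a segment is generated, up to signs, by
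\begin{equation}
Z_i\quad(i\notin G),\qquad K_j\prod_{i\in G\setminus\{j\}}Z_i\quad(j\in G).
\end{equation}
Outside $G$, each support occurs exactly once. Inside $G$, consider the product of the generators labeled by $B\subseteq G$. It acts as $KZ^{|B|-1}$ on each site of $B$ and as $Z^{|B|}$ on each site of $G\setminus B$, up to phases. Its support is thus $B$ for even $|B|$ and $G$ for odd $|B|$. A nonempty $G$ has $2^{|G|-1}$ odd subsets, so the count is $\nu(A,G)$. Multiplying over segments proves Eq.~\eqref{eq:lambda}.

The count is unchanged if some of the $X$ readouts are replaced by $Y$ readouts. A uniformly random last layer is therefore equivalent to $p=2/3$.

The two terms in Eq.~\eqref{eq:coin} are the averages of the two terms of $\nu$. The inequality there follows by averaging $\nu(A,G)\ge2^{|G|-1}\mathbf 1[G\subseteq A]$, which also holds for $G=\emptyset$.

\section{Upper bounds}

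Here and below we use the standard estimate \cite{CT}
\begin{equation}\label{eq:binom}
\frac{2^{\ell h(k/\ell)}}{\ell+1}\le\binom\ell k\le2^{\ell h(k/\ell)} .
\end{equation}

\subsection{Proof of Statement \ref{st:universal}}\label{app:universal}

\begin{proof}
Let segment $\Sigma$ contain $\ell_\Sigma$ sites of the interval and $k_\Sigma$ sites of the support. The segments are independent, so $\sh=\prod_\Sigma3^{k_\Sigma}/\bar\nu_\Sigma$ with $\bar\nu_\Sigma=\E\,\nu(A,G_\Sigma)$. Segments with $\ell_\Sigma=0$ contribute $1$. For the others we claim
\begin{equation}\label{eq:seg}
3^{k_\Sigma}/\bar\nu_\Sigma\le C_n\,\gamma(k_\Sigma/\ell_\Sigma)^{\ell_\Sigma}.
\end{equation}

For any $W$, the first term of Eq.~\eqref{eq:coin} integrates over $p$ to at least $1/2$, and the second term is nonnegative. Thus $\bar\nu_\Sigma\ge1/4$, which proves the claim when $k_\Sigma\le\ell_\Sigma/2$.

Now let $k_\Sigma>\ell_\Sigma/2$. With probability at least $(n+1)^{-2}$, step 2 is used and $W$ is the intersection of $\Sigma$ with the interval. The function $f(p)=(1+p)^{k_\Sigma}(1-p)^{\ell_\Sigma-k_\Sigma}$ satisfies $f(p)\ge f(-p)$ on $[0,1]$. The beta integral and Eq.~\eqref{eq:binom} then give
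\begin{equation}
\int_0^1f\,dp\ge\frac12\int_{-1}^1f\,dp=\frac{2^{\ell_\Sigma}}{(\ell_\Sigma+1)\binom{\ell_\Sigma}{k_\Sigma}}\ge\frac{2^{\ell_\Sigma[1-h(k_\Sigma/\ell_\Sigma)]}}{n+1}.
\end{equation}
By Eq.~\eqref{eq:coin}, $\bar\nu_\Sigma\ge\frac12(n+1)^{-2}\int_0^1f\,dp$, and the claim follows.

The interval meets at most $\lceil\ell/n\rceil+1$ segments. Concavity of $\log\gamma$ gives $\prod_\Sigma\gamma(k_\Sigma/\ell_\Sigma)^{\ell_\Sigma}\le\gamma(k/\ell)^\ell$, which proves Eq.~\eqref{eq:universal}.

For a contiguous string, apply Eq.~\eqref{eq:seg} only to the first and last segments that it meets. At most $k/n$ segments lie between them. Each of these is fully covered, so step 1 gives $\bar\nu_\Sigma\ge2^{n-2}$ and the segment contributes at most $4(3/2)^n$. This proves Eq.~\eqref{eq:contig}.
\end{proof}

\subsection{Proof of Statement \ref{st:achieve}}\label{app:achieve}

\begin{proof}
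(i) Set $x_I=2(3/2)^{|I|}/s_I$. Increase the weights of one-site intervals until $\sum_{I\ni i}x_I=1$ for every $i$. Let $w_i$ be the total weight of the intervals starting at $i$, so that $w_1=1$. Subtracting the constraints at $i-1$ and $i$ shows that $w_i$ is also the total weight of the intervals ending at $i-1$.

Build the segmentation from left to right. Whenever a segment has to start at $i$, choose the interval $I$ starting at $i$ with probability $x_I/w_i$. By induction on $i$, a segment starts at $i$ with probability $w_i$, so $I$ is a segment with probability $x_I$. For an operator with support $I$, Eq.~\eqref{eq:lambda} gives $\lambda_O\ge x_I2^{|I|-1}3^{-|I|}\ge1/s_I$.

(ii) Repeat the segment lengths $(k-4,2,2)$ periodically, shift the pattern uniformly modulo $k$, and truncate it at the ends of the chain. A given interval of length $k$ starts at a cut with probability $3/k$. It then consists of one segment of length $k-4$ and two of length $2$. A fully covered two-site segment has $\nu=3$, so
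\begin{equation*}
\lambda_O\ge\frac3k\cdot\frac{2^{k-5}\cdot3\cdot3}{3^k}=\frac{27}{32k}\left(\frac23\right)^k .\qedhere
\end{equation*}
\end{proof}

\section{Lower bounds}\label{app:lower}

\subsection{Reduction to pure states}

This reduction is standard; compare Refs.~\cite{CGY,Nie}. Refine the POVM into rank-one elements $2^Np_y|\psi_y\rangle\langle\psi_y|$, where $y$ includes any random setting and $\sum_yp_y=1$. Write $\E_y$ for the average with weights $p_y$, which is the outcome distribution for the maximally mixed state.

An unbiased estimator $\hat o$ of a Pauli operator $O$ obeys $2^N\E_y\,\hat o(y)|\psi_y\rangle\langle\psi_y|=O$. Taking the trace against $O$ gives $\E_y\,\hat o(y)\langle O\rangle_{\psi_y}=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
1/\sh\le\E_y\langle O\rangle_{\psi_y}^2 .
\end{equation}
For a pure state $\psi$ and a set of sites $A$, define
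\begin{equation}
a_\psi(A)=2^{-|A|}\sum_{P:\ \operatorname{supp}P=A}\langle P\rangle_\psi^2 .
\end{equation}
Summing Eq.~\eqref{eq:CS} over the $3^{|I|}$ strings with support $I$ gives
\begin{equation}\label{eq:reduce}
(3/2)^{|I|}/s_I\le\E_y\,a_{\psi_y}(I).
\end{equation}

\subsection{Proof of Statement \ref{st:density}}

\begin{proof}
Let $W$ be the given set of sites, and let $\psi_T$ be the reduced state of $\psi$ on $T$. We have $\sum_{\operatorname{supp}P\subseteq T}\langle P\rangle_\psi^2=2^{|T|}\tr\psi_T^2\le2^{|T|}$. Writing $|P|$ for the size of $P$, it follows for $0<x\le1$ that
\begin{equation}
\sum_{\operatorname{supp}P\subseteq W}x^{|P|}\langle P\rangle_\psi^2=\sum_{T\subseteq W}x^{|T|}(1-x)^{\ell-|T|}\,2^{|T|}\tr\psi_T^2\le(1+x)^\ell .
\end{equation}
So the squared expectations of the size-$k$ strings sum to at most $x^{-k}(1+x)^\ell$. For $\delta=k/\ell\le1/2$, the choice $x=\delta/(1-\delta)$ makes this $2^{\ell h(\delta)}$. For $\delta>1/2$, the choice $x=1$ makes it $2^\ell$.

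By Eq.~\eqref{eq:binom}, there are at least $3^k2^{\ell h(\delta)}/(\ell+1)$ such strings. The average of the right side of Eq.~\eqref{eq:CS} over them is therefore at most $(\ell+1)\gamma(\delta)^{-\ell}$.
\end{proof}

\subsection{Proof of Statement \ref{st:kraft}}

For a pure state $\psi$, the numbers $2^{-N}\langle P\rangle_\psi^2$ form a probability distribution on Pauli strings. Let $\Sp$ be the support of a string drawn from it. The idea of the proof is that a large $a_\psi(I)$ makes $I$ likely to be a maximal run of consecutive sites in $\Sp$, while a site belongs to at most one such run.

\begin{lemma}
For every pure state $\psi$ and all disjoint sets of sites $A$ and $B$,
\begin{equation}\label{eq:lemma}
a_\psi(A)\le4^{|B|}\Pr[A\subseteq\Sp,\ B\cap\Sp=\emptyset].
\end{equation}
\end{lemma}

\begin{proof}
Let $F_i$ swap site $i$ between two copies of the system, and let $g_i=1-F_i/2$. Write $F_T$ and $g_T$ for products over $i\in T$, and $\langle\cdot\rangle$ for the expectation in $|\psi\rangle|\psi\rangle$.

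Complementary subsystems of a pure state have equal purity. This gives the weight-enumerator identity \cite{Rains}
\begin{equation}
\Pr[T\cap\Sp=\emptyset]=2^{-|T|}\tr\psi_{T^c}^2=2^{-|T|}\langle F_T\rangle .
\end{equation}
By inclusion and exclusion over the sites of $A$,
\begin{equation}\label{eq:IE}
\Pr[A\subseteq\Sp,\ B\cap\Sp=\emptyset]=2^{-|B|}\langle g_AF_B\rangle .
\end{equation}
On one site, $\frac12\sum_{P=X,Y,Z}P\otimes P=F_i-\frac12=g_iF_i$. Since $|\psi\rangle|\psi\rangle$ is invariant under the full swap,
\begin{equation}
a_\psi(A)=\langle g_AF_A\rangle=\langle g_AF_{A^c}\rangle .
\end{equation}
It thus suffices to prove $\langle g_AF_{A^c}\rangle\le2^{|B|}\langle g_AF_B\rangle$.

The operator $g_i$ is separable between the two copies:
\begin{equation}
g_i=\frac34-\frac14\sum_{P=X,Y,Z}P\otimes P=\frac12\sum_{P=X,Y,Z}\;\sum_\pm\frac{1\pm P}2\otimes\frac{1\mp P}2 .
\end{equation}
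Hence $g_A$ is a nonnegative combination of projectors $|\phi\rangle\langle\phi|\otimes|\phi'\rangle\langle\phi'|$, and we may treat each one separately. Define the unnormalized vectors $|\chi\rangle=\langle\phi|\psi\rangle$ and $|\chi'\rangle=\langle\phi'|\psi\rangle$ on $A^c$. The operator $\Xi=\tr_B|\chi\rangle\langle\chi'|$ has rank at most $2^{|B|}$. Therefore
\begin{equation*}
\langle\chi\chi'|F_{A^c}|\chi\chi'\rangle=|\tr\Xi|^2\le2^{|B|}\tr(\Xi^\dagger\Xi)=2^{|B|}\langle\chi\chi'|F_B|\chi\chi'\rangle .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Statement \ref{st:kraft}]
For each interval $I\ni i$, apply the Lemma with $A=I$ and with $B$ the set of its at most two neighboring sites. The event in Eq.~\eqref{eq:lemma} says that $I$ is the maximal run of $\Sp$ containing $i$. These events are disjoint, so
\begin{equation}
\sum_{I\ni i}a_\psi(I)\le16\Pr[i\in\Sp]=16\left(1-\tfrac12\tr\psi_i^2\right)\le12 .
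\end{equation}
For intervals of a fixed length $k$, let $B$ contain only the right neighbor, if there is one. The event now fixes the right end of the run containing $i$. Different intervals of equal length have different right ends, so the events are again disjoint, and
\begin{equation}\label{eq:fixedk}
\sum_{I\ni i,\;|I|=k}a_\psi(I)\le4\Pr[i\in\Sp]\le3 .
\end{equation}
Together with Eq.~\eqref{eq:reduce}, these bounds prove Eq.~\eqref{eq:kraft}.

To see that $12$ is optimal, use fixed two-site segments with $G_\Sigma=\Sigma$. A union of $j$ consecutive segments has $s_I=3^j$, and a bulk site lies in $j$ such unions. As $N\to\infty$, the sum tends to $\sum_{j\ge1}j(3/4)^j=12$.

For the constant $1/2$, we use the known fact that, for a pure state of an odd number $k$ of qubits, the squared expectations of the size-$k$ strings sum to at most $2^{k-1}$ \cite{ES}. By convexity this also holds for mixed states. Equation~\eqref{eq:reduce} then gives $(3/2)^{|I|}/s_I\le1/2$ for each interval of odd length. So a larger constant in Eq.~\eqref{eq:kraftach} already fails for a target on a single interval.
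\end{proof}

\subsection{Proof of Eq.~\eqref{eq:samples}}

\begin{proof}
The family $\mathcal P$ of contiguous size-$k$ strings has $3^k(N-k+1)$ elements. Median-of-means estimation uses $O(\max_O\sh\,\log|\mathcal P|/\epsilon^2)$ shots \cite{HKP}, so Statement~\ref{st:achieve}(ii) gives the upper bound.

For the lower bound, draw $P$ uniformly from $\mathcal P$ and prepare $\rho_P=(1+3\epsilon P)/2^N$. Estimates with error at most $\epsilon$ identify $P$. One shot has outcome distribution $p_y(1+3\epsilon\langle P\rangle_{\psi_y})$. Relative entropy is at most the $\chi^2$ divergence, so the mutual information between $P$ and this outcome is at most $9\epsilon^2\,\E_y\E_P\langle P\rangle_{\psi_y}^2$.

The $N-k+1$ positions split into at most $2(N-k+1)/k$ groups of intervals that share a site. Equation~\eqref{eq:fixedk} therefore gives $\E_P\langle P\rangle_\psi^2\le(6/k)(2/3)^k$ for every $\psi$. For fixed nonadaptive settings, the outcomes are independent given $P$. The total information is thus at most $54M\epsilon^2(2/3)^k/k$. Fano's inequality \cite{CT} requires it to be at least $\frac23\ln|\mathcal P|-\ln2$.
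\end{proof}

\subsection{Proof of Statement \ref{st:cone} and Eq.~\eqref{eq:alpha}}

\begin{proof}[Proof of Statement \ref{st:cone}]
By Eq.~\eqref{eq:reduce}, it suffices to show $a_\psi(I)\le e^{-k/(100R)}$ for every $|\psi\rangle=U^\dagger|b\rangle$.

Set $d=\lceil10R\rceil$ and $L=2d+1\le23R$. Choose $q=\lceil k/L\rceil$ sites $i_1,\dots,i_q$ of $I$ with spacing $L$. Cell $j$ consists of the sites within distance $d$ of $i_j$, so the cells are disjoint. The Lemma with $B=\emptyset$ and Eq.~\eqref{eq:IE} give
\begin{equation}\label{eq:prod}
a_\psi(I)\le\Pr[i_1,\dots,i_q\in\Sp]=\langle bb|\tilde g_1\cdots\tilde g_q|bb\rangle,\qquad\tilde g_j=U^{\otimes2}g_{i_j}U^{\dagger\otimes2}.
\end{equation}

Let $g_j^{(r)}$ be obtained from $\tilde g_j$ by taking the normalized partial trace, in both copies, over all sites farther than $d+rL$ from $i_j$. This map is positive, does not increase norms, and fixes operators on the retained sites. It therefore changes each $UPU^\dagger$, with $P$ a Pauli operator on $i_j$, by at most $2e^{1-(d+rL)/R}$. From $g=\frac34-\frac14\sum_PP\otimes P$ we obtain
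\begin{equation}
\|\tilde g_j-g_j^{(r)}\|\le3e^{1-10(r+1)}\le\eta^{r+1},\qquad\eta=10^{-3}.
\end{equation}
Write $\tilde g_j=\sum_{r\ge0}\Delta_{j,r}$, with $\Delta_{j,0}=g_j^{(0)}$ and $\Delta_{j,r}=g_j^{(r)}-g_j^{(r-1)}$ for $r\ge1$. The operator $\Delta_{j,r}$ acts trivially on every cell $j'$ with $|j'-j|>r$. Put $\kappa=\frac34+\eta$. Since $\langle bb|\tilde g_j|bb\rangle=\Pr[i_j\in\Sp]\le\frac34$,
\begin{equation}
0\le\langle bb|\Delta_{j,0}|bb\rangle\le\kappa,\qquad\|\Delta_{j,0}\|\le\tfrac32\le2\kappa,\qquad\|\Delta_{j,r}\|\le2\eta^r\quad(r\ge1).
\end{equation}

Expand Eq.~\eqref{eq:prod} and consider the term with indices $(r_1,\dots,r_q)$. Call cell $j$ \emph{free} if $r_j=0$ and $|j-j'|>r_{j'}$ for all $j'\ne j$. Only $\Delta_{j,0}$ acts on a free cell. Because $|bb\rangle$ is a product state, its expectation factors out and contributes at most $\kappa$.

We bound all other factors by their norms. At most $2\sum_jr_j$ cells have $r_j=0$ without being free. The term is therefore at most $\kappa^q\prod_{j:r_j\ge1}(2/\kappa)(4\eta)^{r_j}$ in absolute value. Summing over all indices,
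\begin{equation*}
a_\psi(I)\le\left(\kappa+\frac{8\eta}{1-4\eta}\right)^q\le0.76^{\,k/(23R)}\le e^{-k/(100R)} .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:alpha}]
Suppose that evolved single-site operators can be truncated at distance $d$ with error $Ce^{-d/\xi}$. Then the range is at most $R=\max(1,\xi,\xi\ln C)$. For $d\le R$ the zero operator is a good enough approximation, and for $d>R$ we have $Ce^{-d/\xi}\le e^{(R-d)/\xi}\le e^{1-d/R}$.

For nearest-neighbor terms of norm at most $2J$, the Lieb--Robinson bound gives a truncation error $c_1e^{(c_2Jt-d)/c_3}$ with absolute constants $c_1,c_2,c_3$ \cite{LR,BHV}. Hence $R=O(1+Jt)$, and Statement~\ref{st:cone} gives the lower bound. Equation~\eqref{eq:contig} with $n=\lfloor8Jt/\pi\rfloor$ gives the upper bound.

For localized dephasing, all terms of $H$ commute, so only those containing $Z_i$ affect an operator on site $i$. Dropping the couplings with $|i-j|>d$ causes an error of at most $2t\sum_{|j-i|>d}|J_{ij}|\le4J_0t\,\xi e^{-d/\xi}$. Hence $R=O(\log(J_0t))$ at fixed $\xi$, which gives the lower bound.

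For the upper bound, take $J_{ij}=\pi/(4t)$ within each segment and zero between segments. This is allowed for $n=1+\lfloor\xi\ln(4J_0t/\pi)\rfloor$. Then $V^\dagger Z_jV=Z_j$ and $V^\dagger X_jV\propto X_j\prod_{i\ne j}(Z_iZ_j)$, which is Eq.~\eqref{eq:heis} without the reflection. Statement~\ref{st:universal} therefore applies with $\bar j$ replaced by $j$.
\end{proof}

\subsection{Proof of Statement \ref{st:twosided}}

\begin{proof}
Let $V$ be the middle unitary. After averaging over both layers, the right side of Eq.~\eqref{eq:CS} equals $(2/3)^k\,\E_\phi\,a_\psi(A)$. Here $A$ is the set of all $k$ qubits, $\psi=V^\dagger\phi$, and $\phi$ is a product of Haar-random qubit states.

Since $A^c$ is empty, $a_\psi(A)=\langle g_A\rangle$. Moreover $2^kg_A=\sum_TQ_T$ with $Q_T=\prod_{i\in T}(1-F_i)$, and $\E(|\phi\rangle\langle\phi|)^{\otimes2}=6^{-k}\sum_SF_S$. Hence
\begin{equation}
1/\sh\le18^{-k}\sum_{S,T\subseteq A}\tr(\tilde F_SQ_T),\qquad\tilde F_S=V^{\dagger\otimes2}F_SV^{\otimes2}.
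\end{equation}

We bound each trace in two ways. First, $\tilde F_S$ is unitary and $Q_T$ has trace norm $4^k2^{-|T|}$. Second, the trace is unchanged if both factors are transposed on the second copy. This turns $F_i$ into twice a rank-one projector. So $Q_T$ becomes unitary, and $\tilde F_S$ becomes an operator of trace norm $4^k2^{-|S|}$.

The geometric mean of the two bounds is $|\tr(\tilde F_SQ_T)|\le4^k2^{-(|S|+|T|)/2}$. Summing over $S$ and $T$,
\begin{equation*}
1/\sh\le\left(\frac29\right)^k\left(1+\frac1{\sqrt2}\right)^{2k}=(27-18\sqrt2)^{-k}.\qedhere
\end{equation*}
\end{proof}

\end{document}
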